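\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of diffusive behavior\\ for random iteration of cylinder maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compose at random two maps of the cylinder $\T\times\R$ of the form
\[
(\theta,r)\longmapsto\big(\theta+r+\eps u_{\pm1}+\dots,\ r+\eps v_{\pm1}+\eps^2w_{\pm1}+\dots\big),
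\]
where $v_{\pm1}$ are trigonometric polynomials in $\theta$ with zero mean. A theorem of Castej\'on, Guardia and Kaloshin states that on the time scale $\eps^{-2}$ the action $r$ converges to a diffusion process with explicit coefficients. We give a short self-contained proof, which includes the passage through resonances. It uses corrected test functions and one occupation measure, and it needs no strip decomposition, exit times or Diophantine estimates. Two of the original hypotheses are dropped, and the convergence holds for whole paths. The original statement takes the drift to be Lipschitz. We show that the drift can have poles, and in that case we identify the limit until it reaches one.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation: randomness in Arnold diffusion}

Arnold \cite{Arn} showed that the actions of a nearly integrable Hamiltonian system can change by an amount independent of the size of the perturbation. Chirikov's experiments \cite{Chi} suggested that this change looks like a diffusion. Castej\'on and Kaloshin \cite{CK}, and then Castej\'on, Guardia and Kaloshin \cite{CGK}, studied a model for the dynamics on the invariant laminations that arise in this problem. In the model one composes at random two maps that are $\eps$-close to the twist map
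\[
T(\theta,r)=(\theta+r,r),\qquad \theta\in\T=\R/\Z,\quad r\in\R .
\]
Our purpose is to give a simpler proof of their diffusion limit \cite[Theorem 2.1]{CGK}.

\subsection{Earlier work}

The proof in \cite{CGK} starts with a second order normal form. It then cuts the cylinder into strips of two different widths, sorts the thin strips by Diophantine type, estimates exit times, and joins the strips by auxiliary random walks. The resonant zones are referred to a companion paper, which to our knowledge has not appeared. In \cite{CK} they are treated by further families of strips. A martingale analysis of a related skew product is carried out in \cite{GKMR}. Here the whole non-resonant analysis is replaced by the three lemmas of Section~\ref{sec:away}, and the resonances are treated in Section~\ref{sec:res}. No result of these papers is used.

Several of our tools are borrowed. Corrected test functions go back to Papanicolaou, Stroock and Varadhan \cite{PSV}, and averaging through occupation measures to Kurtz \cite{Ku}. Our corrector is the first term of the normal form of \cite{CK,CGK}. Those papers also use the pendulum energy near a resonance, following Freidlin and Wentzell \cite{FW}. The crossing of a separatrix by an oscillator driven by white noise was analyzed by Freidlin and Weber \cite{FWe} with hypoelliptic estimates, which are not available for Bernoulli noise. We use instead the boundary layer description by coupled heat equations, which goes back to Khasminskii and was developed by Sowers \cite{So}. Sowers solves these equations to build test functions. We only need a Liouville property for their nonnegative solutions, and it follows from a standard concavity argument for recurrent walks. Finally, Clark and Maes \cite{CM} obtained a Brownian limit for the momentum of a kicked particle in a periodic potential. They work with the square root of the energy and cancel the low energy contribution by symmetry, as we do, but they assume a spatial reflection symmetry that is absent here.

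\subsection{Diffusion processes and martingale problems}\label{sec:mp}

Let $b$ and $\sigma$ be locally Lipschitz on an open set $U\subset\R$, and consider
\begin{equation}\label{sde}
dR_t=b(R_t)\,dt+\sigma(R_t)\,dB_t,\quad R_0=r_0,\qquad\qquad Af=bf'+\tfrac12\sigma^2f'' .
\end{equation}
A continuous process $R$ \emph{solves the martingale problem on $U$} if $f(R_t)-\int_0^tAf(R_s)\,ds$ is a martingale for each $f\in C_c^\infty(U)$. If such a process starts at $r_0\in U$, then until it leaves $U$ it has the law of the unique solution of \eqref{sde}; see \cite[Sections 4.6 and 5.3]{EK}.

We write $\mu(\psi)$ for the integral of $\psi$ against a measure $\mu$, and $\mu(\psi;S)$ for the integral over a set $S$. We fix a smooth even function $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Constants may depend on the maps and on fixed test functions, but not on $\eps$ or on the scale parameters $\lb,L,\tau,\delta$. The parameter $\eps$ is always small.

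\section{The model and the main result}

Let $\om_k=\pm1$ be independent fair signs, and let $\E_k$ be the expectation given $(\om_j)_{j<k}$. Let $u_{\pm1},v_{\pm1},w_{\pm1}$ be bounded in $C^6(\T\times\R)$ and let $a\ge1/2$. Starting from any point $(\theta_0,r_0)$, consider
\begin{equation}\label{model}
\begin{aligned}
\theta_{k+1}&=\theta_k+r_k+\eps u_{\om_k}(\theta_k,r_k)+O(\eps^{1+a}),\\
r_{k+1}&=r_k+\eps v_{\om_k}(\theta_k,r_k)+\eps^2w_{\om_k}(\theta_k,r_k)+O(\eps^{2+a}).
\end{aligned}
\end{equation}
As in \cite{CGK}, the point $(\theta_k,r_k)$ is determined by the symbols before time $k$. Apart from this, the remainders need only obey the stated bounds uniformly. Write $\bar u,\bar v,\bar w$ for the averages over the two signs, and put $v=\frac12(v_1-v_{-1})$. For a rational $r_*=p/q$ in lowest terms, $q\ge1$, put
\[
[\psi](\theta)=\frac1q\sum_{j=0}^{q-1}\psi(\theta+jr_*,r_*),\qquad F=[\bar v],\qquad D=[v^2].
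\]
We assume the following hypotheses, labelled as in \cite{CGK}.
\begin{description}
\item[{[H0], [H2]}] For some $d$ we have $v_{\pm1}(\theta,r)=\sum_{0<|m|\le d}v^{(m)}_{\pm1}(r)e^{2\pi im\theta}$.
\item[{[H1]}] $\sigma^2(r):=\int_0^1v^2(\theta,r)\,d\theta>0$ for all $r$.
\item[{[H4]}] If $q\le 2d$, then $[v_{-1}]$ and $[v^2]$ have no common zero.
\end{description}
At a zero of $D$ we have $F=[v_{-1}]$, and $D\equiv\sigma^2(r_*)$ if $q>2d$. Therefore
\begin{equation}\label{nondeg}
\text{for every rational $r_*$, the functions $F$ and $D$ have no common zero.}
\end{equation}

Call $r_*$ a \emph{resonance} if $F=\sum_{q\mid m}\bar v^{(m)}(r_*)e^{2\pi im\theta}$ is not identically zero. The set $\cR$ of resonances is contained in $\frac1{d!}\Z$. The function
\begin{equation}\label{h}
h(\theta,r)=\sum_{0<|m|\le d}\frac{\bar v^{(m)}(r)}{e^{2\pi imr}-1}\,e^{2\pi im\theta}
\qquad\text{solves}\qquad h\circ T-h=\bar v ,
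\end{equation}
and its singularities outside $\cR$ are removable. The drift is
\begin{equation}\label{drift}
b(r)=\int_0^1\Big(\bar w-\bar u\,\partial_\theta\bar v+h\,\big(\partial_r\bar v-\partial_\theta\bar v+\partial_\theta\bar u\big)\Big)\,d\theta .
\end{equation}
This is the formula for $\int_0^1E_2\,d\theta$ given in \cite{CGK}, where $h$ is called $\partial_\theta S_1$. The function $b(r)\sin(\pi d!\,r)$ is bounded in $C^5$. So at a resonance $b$ has either a removable singularity, which we remove, or a simple pole. Let $\cP\subset\cR$ be the set of poles. Then $b$ is locally Lipschitz off $\cP$, and it is Lipschitz on $\R$ exactly when $\cP=\emptyset$. The function $\sigma$ is always Lipschitz.

Let $r^\eps$ be the piecewise linear path with $r^\eps(k\eps^2)=r_k$.

\begin{thm}\label{main}
Assume {\bf[H0]}, {\bf[H1]}, {\bf[H2]} and {\bf[H4]}, and take any $(\theta_0,r_0)\in\T\times\R$.
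\begin{enumerate}
\item If $b$ is Lipschitz, then as $\eps\to0$ the path $r^\eps$ converges in law in $C([0,\infty))$ to the diffusion \eqref{sde}. In particular, if $n_\eps\eps^2\to t$, then $r_{n_\eps}-r_0$ converges in law to $R_t-r_0$.
\item In all cases $r^\eps$ is tight as $\eps\to0$, and every limit solves the martingale problem on $\R\setminus\cP$.
\end{enumerate}
\end{thm}

\paragraph{Remarks}
\begin{itemize}
\item Part 1 contains \cite[Theorem 2.1]{CGK}, where the limiting diffusion has Lipschitz coefficients by definition. Hypotheses {\bf[H3]} and {\bf[H5]} of that paper are not needed.

\item Part 1 covers every case in which that statement is true. Indeed, suppose that its conclusion holds for all $r_0$ and $t$ with some Lipschitz drift $\tilde b$. Differentiate $\E f(R_t)$ at $t=0$ for $f\in C_c^\infty(\R\setminus\cP)$. By part 2 we get $\tilde b=b$ off $\cP$, so there are no poles.

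\item Poles can occur. Take $u_{\pm1}=w_{\pm1}=0$, $\bar v=2\sin2\pi\theta$ and $v=2\cos2\pi\theta+\cos4\pi\theta$. The two zeros of $v$ are not antipodal and are not zeros of $\bar v$, so {\bf[H4]} holds. Here $\sigma^2=5/2$ and $b=2\pi\cot\pi r$. The scale density $(\sin\pi r)^{-8/5}$ is not integrable at $0$ or $1$. So for $r_0\in(0,1)$, part 2 gives convergence to a diffusion that never leaves $(0,1)$. When a pole can be reached, we do not describe how the limit continues from it.

\item If the maps preserve area, the factor multiplying $h$ in \eqref{drift} vanishes and $b$ is Lipschitz. For standard maps, $u_{\pm1}=v_{\pm1}=v_{\pm1}(\theta)$ and $w_{\pm1}=0$, we get $b=0$. This is the vertical central limit theorem, with limit $\mathcal N(0,t\sigma^2)$.

\item On a lamination the remainders also depend on future symbols. This dependence is neglected in \cite{CGK}, whose proof takes $\om_k$ independent of $(\theta_k,r_k)$. Appendix~\ref{app} justifies doing so when the dependence decays exponentially.
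\end{itemize}

\section{Strategy of the proof}

The mean increment of $f(r)$ contains the large term $\eps f'\bar v$. It disappears if we replace $f$ by $f-\eps f'h$. Although $h$ is singular at resonances, \emph{the product $f'h$ is regular as soon as $f'$ vanishes there}. For such $f$ a single Taylor expansion is valid on the whole cylinder, and it gives tightness. What remains has to be averaged in $\theta$. The limiting occupation measure $\mu$ does this for us, because it is $T$-invariant and hence uniform on irrational circles. This is the content of Section~\ref{sec:away}.

Two things could still go wrong at a resonance: the limit could stick to it, or could prefer one side when leaving it. Section~\ref{sec:res} excludes both. At distance $\sqrt\eps$ from the resonance the motion follows a pendulum, and we show that the rotations in the two directions are equally occupied. Section~\ref{sec:end} then removes the restriction on $f'$.

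\section{The martingale problem away from resonances}\label{sec:away}

\subsection{Corrected test functions}

Call $f\in C^\infty(\R)$ \emph{admissible} if $f'$ and all its derivatives are bounded and $f'=0$ on $\cR$. Write $\psi^+=\psi\circ T$, $\psi_\theta^+=(\partial_\theta\psi)\circ T$ and $\psi_r^+=(\partial_r\psi)\circ T$.

\begin{lem}\label{corrector}
Let $f$ be admissible. Then $g=f'h$ is bounded in $C^2$, and the increment $\Delta_1f_\eps$ of $f_\eps=f-\eps g$ from time $k$ to time $k+1$ satisfies
\[
\Delta_1f_\eps=\eps\om_kf'v+O(\eps^2),\qquad \E_k\Delta_1f_\eps=\eps^2Qf+O(\eps^{5/2}).
\]
Here the right sides are evaluated at $(\theta_k,r_k)$, and
\[
Qf=f'\bar w+\tfrac12f''(v^2+\bar v^2)-\bar u\,g_\theta^+-\bar v\,g_r^+ .
\]
For $r\notin\cR$ we have $\int_0^1Qf\,d\theta=Af$.
\end{lem}

\begin{proof}
The zeros of $e^{2\pi imr}-1$ are simple, and $f'\bar v^{(m)}$ vanishes at all of them. This bounds $g$. Taylor's formula gives
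\[
\Delta_1f_\eps=\eps\big(f'v_{\om_k}-g^++g\big)+\eps^2\big(f'w_{\om_k}+\tfrac12f''v_{\om_k}^2-u_{\om_k}g_\theta^+-v_{\om_k}g_r^+\big)+O(\eps^{5/2}).
\]
Since $g^+-g=f'\bar v$ and $v_{\om_k}=\bar v+\om_kv$, both expansions follow. Off $\cR$ we use $\bar v=h^+-h$ to write
\begin{equation}\label{Q}
Qf=f'\big(\bar w-\bar u\,h_\theta^+-\bar v\,h_r^+\big)+\tfrac12f''\big(v^2+h^2-(h^+)^2\big).
\end{equation}
The second bracket has mean $\sigma^2$. For the first, differentiate \eqref{h} to get $h^+_\theta=h_\theta+\bar v_\theta$ and $\bar v_r-\bar v_\theta=h_r^+-h_r+h_\theta$. Integration in $\theta$ then gives
\[
-\int\bar u\,h^+_\theta=\int(h\bar u_\theta-\bar u\bar v_\theta),\qquad
-\int\bar v\,h_r^+=\int h\,(h_r^+-h_r)=\int h\,(\bar v_r-\bar v_\theta).
\]
So the first bracket has mean $b$.
\end{proof}

\begin{lem}\label{tight}
The paths $r^\eps$ are tight in $C([0,\infty))$ as $\eps\to0$.
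\end{lem}

\begin{proof}
Take $f$ with $f'(r)=\sin^2(\pi d!\,r)$. It is an admissible homeomorphism of $\R$. By Lemma~\ref{corrector}, $f_\eps(\theta_k,r_k)$ is a martingale with increments $O(\eps)$ plus a process with increments $O(\eps^2)$. By Burkholder's inequality, its increment over $n=O(\eps^{-2})$ steps has fourth moment $O((n\eps^2)^2)$. Since $f_\eps=f+O(\eps)$, Kolmogorov's criterion shows that $f(r^\eps)$ is tight. Hence so is $r^\eps$.
\end{proof}

\subsection{The occupation measure}

From now on $\eps\to0$ along a sequence for which $r^\eps$ converges in law to a process $R$, and we pass to subsequences freely. Fix $0\le t_1<t_2$ and a continuous functional $Z$ of the path on $[0,t_1]$, with values in $[0,1]$. For smooth $f$ with $f'\in C_c^\infty(\R\setminus\cP)$, put
\[
\Lambda(f)=\E\Big[Z(R)\Big(f(R_{t_2})-f(R_{t_1})-\int_{t_1}^{t_2}Af(R_t)\,dt\Big)\Big].
\]
Our goal is to prove $\Lambda(f)=0$. With $n_i=\lceil t_i\eps^{-2}\rceil$, define measures on the cylinder by
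\begin{equation}\label{mu}
\mu_\eps(\psi)=\eps^2\,\E\Big[Z(r^\eps)\sum_{n_1\le k<n_2}\psi(\theta_k,r_k)\Big].
\end{equation}
They have bounded mass and are tight, so we may assume that they converge weakly to a measure $\mu$. For functions of $r$ alone, $\mu(\psi)=\E[Z(R)\int_{t_1}^{t_2}\psi(R_t)\,dt]$.

\begin{lem}\label{average}
If $f$ is admissible and $f'\in C_c^\infty(\R\setminus\cP)$, then $\Lambda(f)=\mu(Qf-Af;\,r\in\cR)$.
\end{lem}

\begin{proof}
The weight $Z(r^\eps)$ is known at time $n_1$. Summing Lemma~\ref{corrector} over $k$ therefore gives
\begin{equation}\label{dynkin}
\E\big[Z(R)\big(f(R_{t_2})-f(R_{t_1})\big)\big]=\mu(Qf).
\end{equation}
It remains to show that $\mu$ is uniform in $\theta$ on $\{r\notin\cR\}$.

For $\psi\in C^1_c$ we have $\psi^+(\theta_k,r_k)=\psi(\theta_{k+1},r_{k+1})+O(\eps)$, so $\mu_\eps(\psi^+-\psi)=O(\eps)$ and $\mu$ is $T$-invariant. Thus the $r$-marginal of $e^{2\pi im\theta}\mu$ is unchanged under multiplication by $e^{2\pi imr}$. For $m\ne0$ it is therefore carried by the rationals.

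Let $r_*\notin\cR$ be rational. Apply \eqref{dynkin} to $\frac12(r-r_*)^2\chi((r-r_*)/\lb)$ and let $\lb\to0$. This function and its first derivative tend to $0$ uniformly, while its second derivative tends boundedly to $1_{\{r=r_*\}}$. By \eqref{Q} and invariance,
\[
0=\mu\big(v^2+h^2-(h^+)^2;\,r=r_*\big)=\mu(D;\,r=r_*).
\]
Here $F\equiv0$, so $D>0$ by \eqref{nondeg}, and $\mu(r=r_*)=0$. Hence all nonzero Fourier modes of $\mu$ vanish off $\cR$.
\end{proof}

In particular $\Lambda(f)=0$ for $f\in C_c^\infty(\R\setminus\cR)$. This already proves the theorem up to the first visit to a resonance.

\section{Analysis of a resonant zone}\label{sec:res}

Fix $r_*=p/q\in\cR\setminus\cP$ and put $x=r-r_*$. This section proves the following.

\begin{prop}\label{resonance}
As $\lb\to0$, we have $\mu(|x|\le\lb)=O(\lb)$ and $\mu\big(\chi'(x/\lb)\big)=O(\lb^2)$.
\end{prop}

Since $\chi'$ is odd, the second estimate says that $\mu$ has the same density on both sides of $r_*$.

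\subsection{The pendulum and its energy}

Put $y=x/\sqrt\eps$, $\jy=1+|y|$ and $\eta=\eps^{1/4}$. We regard $\nu_\eps=\mu_\eps/\sqrt\eps$ as a measure in the variables $(\theta,y)$.

Choose $x_0>0$ and an admissible $f$ equal to $x^2/2$ for $|x|\le2x_0$, and let $g=f'h$. By \eqref{h}, $g(\cdot,r_*)$ is a primitive of $F$. Let $g_0$ be its minimum, and define
\[
V(\theta)=g_0-g(\theta,r_*),\qquad H_0=\tfrac12y^2+V(\theta),\qquad H=\tfrac12y^2+g_0-g(\theta,r),\qquad\beta=[Qf].
\]
Then $H=H_0+O(x)$ and $H=\frac12y^2+O(1)$. Moreover $H=f_\eps/\eps+g_0$ for $|x|\le2x_0$.

The function $H_0$ is the energy of the \emph{pendulum} $X=y\partial_\theta+F\partial_y$. Its potential $V$ is a nonconstant trigonometric polynomial with maximum $0$. We call the finitely many points $(\theta_*,0)$ with $V(\theta_*)=0$ \emph{saddles}, whether or not they are degenerate. We need two facts about this flow.
\begin{enumerate}
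\item[(P1)] Each level $H_0=E>0$ consists of two periodic orbits $y=\pm Y$, where $Y=\sqrt{2(E-V)}$. On both of them the element of time is $d\theta/Y$.
\item[(P2)] An invariant measure for which $y^2D$ has integral zero is carried by the equilibria. Indeed, its support is an invariant subset of $\{yD=0\}$, and $D$ has only finitely many zeros.
\end{enumerate}

Let $\Delta$ denote the increment from time $k$ to time $k+q$, and let $(\theta,y)$ be the position at time $k$. Put $\xi=\sum_{j=0}^{q-1}\om_{k+j}v(\theta+jr_*,r_*)$, so that $\E_k\xi=0$ and $\E_k\xi^2=qD$. For $j\le q$ we have $(\theta_{k+j},r_{k+j})=(\theta+jr_*,r_*)+O(|x|+\eps)$. Hence, for $|x|\le x_0$, \eqref{model} and Lemma~\ref{corrector} give
\begin{equation}\label{steps}
\begin{aligned}
\Delta\theta&=q\sqrt\eps\,y+O(\eps)\pmod 1,&\qquad \Delta y&=\sqrt\eps\,(qF+\xi)+O(\eps\jy),\\
\Delta H&=\sqrt\eps\,y\,\xi+O(\eps\jy^2),&\qquad \E_k\Delta H&=q\eps\beta+O(\eps^{3/2}\jy).
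\end{aligned}
\end{equation}
All that we need to know about $\beta$ is that
\begin{equation}\label{beta}
\int_0^1\beta\,d\theta=\frac12\int_0^1D\,d\theta=\frac{\sigma^2(r_*)}2,\qquad\text{and}\qquad\beta=\frac D2>0\ \text{ at the zeros of }F.
\end{equation}
For the first claim, let $x\to0$ in $\int Qf\,d\theta=xb+\sigma^2/2$ and use $r_*\notin\cP$. For the second, start at a point with $y=0$ and $F=0$. There $g_\theta=0$, so $\Delta H=\eps(\frac12\xi^2-g_r\xi)+O(\eps^{3/2})$. Now take the expectation and use \eqref{nondeg}.

The next lemma turns \eqref{steps} into two approximate equations for $\nu_\eps$.

\begin{lem}\label{identities}
{\rm(a)} Let $\phi_+,\phi_-$ be smooth functions, possibly depending on $\eps$, which agree on $(-\infty,\eta]$ and vanish on $[x_0^2/(4\eps),\infty)$. Write $\phi=\phi_{\sgn y}(H)$, likewise for derivatives, and $\Phi=\int_0^H\phi_{\sgn y}$. Then
\begin{equation}\label{energy}
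\big|\nu_\eps\big(\beta\phi+\tfrac12y^2D\phi'\big)\big|\le C\sqrt\eps\,\Big(\sup|\Phi|+\nu_\eps\big(\jy|\phi|+\jy^3|\phi'|+\jy^3|\phi''|^*\big)\Big).
\end{equation}
Here $|\phi''|^*$ is the maximum of $|\phi''_\pm|$ within distance $C\sqrt\eps\jy$ of $H$, and $C$ does not depend on $\phi_\pm$.

{\rm(b)} Let $\Psi(\theta,y,z)$ be a fixed smooth function that vanishes for large $|z|$, and let $N$ be a fixed neighborhood of its support. Let $\eta\le\tau\le1$, and substitute $z=H/\tau$ after differentiating. Then
\begin{equation}\label{layer}
\nu_\eps\Big(X\Psi+\frac{\eta^2}{2\tau^2}\,y^2D\,\Psi_{zz}\Big)=O\Big(\eps+\frac{\eta^2}\tau\,\nu_\eps(N)\Big).
\end{equation}
If $\Psi$ is supported in $\{z>0\}$, it may have a jump across $y=0$. If it is supported in $\{z<0\}$, it may have jumps across the lines $\theta=\theta_*$ through the saddles.
\end{lem}

\begin{proof}
For a bounded function, the sum of the increments $\Delta$ over $n_1\le k<n_2$ telescopes to at most $2q$ times its supremum. So in each case we expand $\E_k\Delta$, multiply by $\eps^{3/2}Z(r^\eps)$, sum over $k$ and take expectations.

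(a) If $|x|>x_0$, then $\Delta\Phi=0$. If $y$ changes sign, then $y=O(\sqrt\eps)$ and $H\le C\eps<\eta$ at both times, so the change of sign does not affect $\Phi$. By \eqref{steps}, $|\Delta H|\le C\sqrt\eps\jy$ and $\E_k(\Delta H)^2=q\eps y^2D+O(\eps^{3/2}\jy^3)$. Taylor's formula gives
\[
\E_k\Delta\Phi=q\eps\big(\beta\phi+\tfrac12y^2D\phi'\big)+\eps^{3/2}\,O\big(\jy|\phi|+\jy^3|\phi'|+\jy^3|\phi''|^*\big).
\]

(b) Only bounded $y$ matter. There $\Delta\theta$ and $\Delta y$ are $O(\eta^2)$, $\Delta z=O(\eta^2/\tau)$ and $\E_k\Delta z=O(\eta^4/\tau)$. Since $\tau\ge\eta$, also $|\Delta z|^3=O(\eta^4/\tau)$. Thus
\[
\E_k\Delta\Psi=q\eta^2X\Psi+\frac{q\eta^4}{2\tau^2}\,y^2D\,\Psi_{zz}+O(\eta^4/\tau)\,1_N .
\]
If the increment crosses $y=0$, then $z\le C\eta$ at both times. If it crosses $\theta=\theta_*$, then $z\ge-C\eta$ at both times. So the permitted jumps are never seen.
\end{proof}

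Suppose that $c_\eps\ge1$ and that $\nu_\eps/c_\eps$ converges vaguely to a locally finite measure $\hat\nu$. Taking $\tau=1$ in (b) and a fixed $\phi$ in (a), we find that $\hat\nu$ is invariant under the pendulum flow and that
\begin{equation}\label{stationary}
\hat\nu\big(\beta\,\phi(H_0)+\tfrac12y^2D\,\phi'(H_0)\big)=0\qquad\text{for all }\phi\in C_c^\infty(\R).
\end{equation}

\subsection{The time spent near the resonance}

We first compare the density of $\mu_\eps$ at $|x|\sim\lb$ with its density at $|x|\sim L\sqrt\eps$. Put $M_\eps=\nu_\eps(\jy^{-2})$, and let $L_0$ be a large constant.

\begin{lem}\label{outer}
Fix a smooth function $G$ such that $G(t)/t$ is constant on $[-1,1]$ and $G'=0$ outside $[-2,2]$. If $L\ge L_0$ and $2L\sqrt\eps\le\lb\le x_0/4$, then
\[
\frac1L\,\nu_\eps\big(G'(y/L)\big)+\frac1\lb\,\mu_\eps\big(G(y/L)\,\chi'(x/\lb)\big)=O(\cE),\qquad
\cE:=\lb+\mu_\eps(|x|\le3\lb)+\frac{M_\eps}L .
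\]
\end{lem}

\begin{proof}
Let $P(y)=y^{-1}G(y/L)\chi(\sqrt\eps\,y/\lb)$. The left side equals $\nu_\eps(P+yP')$. The function $P$ is constant on $[-L,L]$, and $P^{(j)}=O((L+|y|)^{-1-j})$.

Apply \eqref{energy} to $\phi_\pm(E)=P(\pm\sqrt{2\max(E,0)})$. We have $\phi^{(j)}=O((L+|y|)^{-1-2j})$ and $\sup|\Phi|=O(\lb/\sqrt\eps)$, and the integrands vanish for $|x|>3\lb$. So the right side of \eqref{energy} is $O(\cE)$. Replacing $H$ by $y^2/2$ changes $\phi$ and $y^2\phi'$ by $O(\jy^{-2}/L)$, and turns them into $P$ and $yP'$. Hence
\[
\nu_\eps\big(\beta P+\tfrac12D\,yP'\big)=O(\cE).
\]

By \eqref{beta}, $\beta$ and $D/2$ have the same positive mean. It is therefore enough to show that $\nu_\eps(\psi S)=O(\cE)$ whenever $\psi\in C^1(\T)$ has mean zero and $S$ is $P$ or $yP'$. Let $\kappa(\theta)$ be a primitive of $\psi$, and let $W(y)=yS/(1+y^2)$. Then $\jy^2W=O(1)$, while $W'$ and $yW-S$ are $O(\jy^{-2}/L)$. By \eqref{steps},
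\[
\frac{\Delta(\kappa W)}{q\sqrt\eps}=\psi S+O\big(\sqrt\eps\,1_{\{|x|\le3\lb\}}+\jy^{-2}/L\big).
\]
Summing over $k$ as before gives $\nu_\eps(\psi S)=O(\eps+\cE)=O(\cE)$.
\end{proof}

Fix a nondecreasing function $G_0$ as in Lemma~\ref{outer}, with $G_0(t)=t$ on $[-1,1]$.

\begin{lem}\label{nostick}
We have $M_\eps=O(1)$, and $\nu_\eps(|y|\le L)\le CL$ for all $L\ge1$.
\end{lem}

\begin{proof}
Lemma~\ref{outer} with $G=G_0$ and $\lb=x_0/4$ gives
\begin{equation}\label{apriori}
\nu_\eps(|y|\le L)\le C(L+M_\eps)
\end{equation}
for $L_0\le L\le x_0/(8\sqrt\eps)$. This extends to all $L\ge1$, by monotonicity and because $\nu_\eps$ has mass $O(\eps^{-1/2})$. It remains to bound $M_\eps$.

Suppose that $M_\eps\to\infty$ along a subsequence. Summing \eqref{apriori} over dyadic scales gives $\nu_\eps(\jy^{-2};|y|>L)\le C(L^{-1}+M_\eps L^{-2})$. Hence $\nu_\eps/M_\eps$ has a vague limit point $\hat\nu\ne0$, which is finite by \eqref{apriori}. By dominated convergence, \eqref{stationary} extends to smooth $\phi$ that are constant near $+\infty$.

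By (P1) and \eqref{beta}, there is $E_1$ such that $\beta$ has positive time average on every orbit of energy above $E_1$. Take $\phi$ in \eqref{stationary} to be nondecreasing and positive exactly on $(E_1,\infty)$. It follows that $\hat\nu$ is carried by the compact set $\{H_0\le E_1\}$.

We may now take $\phi(E)=e^{nE}$. The invariant probability measures $\hat\nu_n$ proportional to $e^{nH_0}\hat\nu$ then satisfy $\hat\nu_n(\beta)+\frac n2\hat\nu_n(y^2D)=0$. Any limit point $\hat\nu_\infty$ as $n\to\infty$ is invariant and has $\hat\nu_\infty(y^2D)=0$ and $\hat\nu_\infty(\beta)\le0$. By (P2) it is carried by the equilibria, where $\beta>0$ by \eqref{beta}. This is a contradiction.
\end{proof}

We may therefore assume that $\nu_\eps$ converges vaguely to an invariant measure $\nu$.

\subsection{The boundary layer of the separatrix}

The two families of rotations communicate only through the separatrix $\Gamma=\{H_0=0\}$. During one turn the energy changes by an amount of order $\eta$, so the relevant variable there is $z=H/\eta$. We first check that the saddles can be neglected. Let $B_\delta$ be the set where $\theta$ is within $\delta$ of a zero of $V$.

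\begin{lem}\label{saddles}
\begin{enumerate}
\item[\rm(i)] For every interval $I\subset[-1,1]$ with $|I|\ge\eta$, we have $\nu_\eps(y^2D;\,H\in I)\le C|I|$. The restriction of $\nu$ to $\Gamma$ is carried by the saddles.
\item[\rm(ii)] For each compact interval $J\not\ni0$ and small $\delta$,
\[
\limsup_{\eps\to0}\ \nu_\eps\big(1+y^2/\eta;\ B_\delta\cap\{H/\eta\in J\}\big)\le C_J\,\delta .
\]
\item[\rm(iii)] $\lim_{\tau\to0}\limsup_{\eps\to0}\nu_\eps(\eta/2\le H\le\tau)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{energy} to $\phi_\pm(E)=\chi(E)\,G_0((E-E_0)/|I|)$ with $E_0\in I$. The right side is $O(1)$, because $\phi''=O(\eps^{-1/2})$. Since $\phi=O(1)$ and $\phi'\ge|I|^{-1}1_I-C$, the bound in (i) follows. In the limit it gives $\nu(y^2D;\Gamma)=0$, so (P2) applies to the restriction of $\nu$ to $\Gamma$.

Fix a saddle and put $\vartheta=\theta-\theta_*$. Since $V$ is analytic and \eqref{nondeg} holds, we can choose $\delta_0$ such that on $|\vartheta|\le2\delta_0$ the function $F$ is strictly increasing and $D>0$. In particular $0<|V|\le|\vartheta F|$ there for $\vartheta\neq0$. Choose a smooth $\varphi\ge1_J$, compactly supported in the open half-line that contains $J$. For small $\tau\ge\eta$, apply \eqref{layer} to
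\[
\Psi=\sgn(y)\,\vartheta\,\chi(\vartheta/\delta_0)\,\varphi(z)\quad\text{if }J>0,\qquad
\Psi=\sgn(\vartheta)\,y\,\chi(\vartheta/\delta_0)\,\varphi(z)\quad\text{if }J<0 .
\]
The right side is $O(\tau)$, and by (i) so is the term with $\Psi_{zz}$. The contribution of $X\Psi$ from $\delta_0\le|\vartheta|\le2\delta_0$ is also $O(\tau)$ by (i), because $y^2D$ is bounded below on that part of the support. For $|\vartheta|\le\delta_0$ we have $X\Psi=|y|\varphi$ in the first case and $X\Psi=|F|\varphi$ in the second. So for $\delta\le\delta_0$ the set $S=\{|\vartheta|\le\delta,\ H/\tau\in J\}$ satisfies
\[
\nu_\eps(|y|;S)\le C\tau\quad\text{if }J>0,\qquad\nu_\eps(|F|;S)\le C\tau\quad\text{if }J<0 .
\]
On $S$ we have $\frac12y^2=H+|V|+O(\eta^2)$. If $J>0$, this gives $c\sqrt\tau\le|y|\le C(\delta+\sqrt\tau)$, and so $\tau+y^2\le C(\delta+\sqrt\tau)|y|$. If $J<0$, it gives $\tau+y^2\le C|V|\le C\delta|F|$. Taking $\tau=\eta$ proves (ii).

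For $J=[\frac12,1]$ we have also obtained $\nu_\eps(S)\le C\sqrt\tau$. Summing over the scales $2^n\eta$ proves (iii) inside $B_{\delta_0}$. Outside $B_{\delta_0}$ it follows from the second statement in (i).
\end{proof}

The next lemma is the reason why neither side is preferred. Let $K_s$ be convolution with the Gaussian density of variance $s$. We use the classical facts that distributional solutions of the heat equation $\partial_s=\frac12\partial_z^2$ are smooth, and that every nonnegative solution on $(0,\ell)\times\R$ equals $K_s\rho$ for some measure $\rho\ge0$ (Widder \cite{Wi}).

\begin{lem}\label{balance}
For every $\varphi\in C_c^\infty(0,\infty)$ we have $\eta^{-1}\nu_\eps\big(\sgn(y)\,y^2D\,\varphi(H/\eta)\big)\to0$.
\end{lem}

\begin{proof}
Put $z=H/\eta$. With $\tau=\eta$, equation \eqref{layer} reads
\begin{equation}\label{layer2}
\eta^{-1}\nu_\eps\big(X\Psi+\tfrac12y^2D\,\Psi_{zz}\big)=O\big(\eta^3+\nu_\eps(N)\big).
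\end{equation}

\emph{The heat equation along an arc.} The saddles cut $\Gamma$ into finitely many arcs, oriented by the flow. An arc $e$ has the form $y=\pm\sqrt{-2V}$, $\theta\in I_e$, where $I_e$ is a component of $\{V<0\}$. Let $U_e=\{\theta\in I_e,\ \pm y>0\}$. Let $s=s_e(\theta)\in(0,\ell_e)$ be the integral of $D\sqrt{-2V}\,|d\theta|$ from the start of $e$ to $\theta$, where $\ell_e$ is the integral over all of $I_e$. On $U_e$ we have
\[
Xs=|y|D\sqrt{-2V}=y^2D\,(1+o(1)),
\]
uniformly for $(s,z)$ in compact subsets of $(0,\ell_e)\times\R$.

Consider the image of $\eta^{-1}y^2D\,1_{U_e}\nu_\eps$ under $(s,z)$. By Lemma~\ref{saddles}(i), along a subsequence it has a vague limit $m_e$ on $(0,\ell_e)\times\R$, and $m_e(n\le z\le n+1)\le C$ for all $n\in\Z$. Take $\Psi=1_{U_e}\psi(s,z)$ in \eqref{layer2}, with $\psi\in C_c^\infty((0,\ell_e)\times\R)$. This is allowed because $|y|$ stays away from $0$ on the support. Also $\nu_\eps(N)\to0$ by Lemma~\ref{saddles}(i). We obtain $m_e(\psi_s+\frac12\psi_{zz})=0$. Hence
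\[
m_e=(K_s\rho_e)(z)\,ds\,dz
\]
for a measure $\rho_e\ge0$ that gives bounded mass to unit intervals. The final profile $\gamma_e=K_{\ell_e}\rho_e$ is thus a bounded function.

\emph{The junctions.} Above the separatrix an orbit passes the saddle, and below it the orbit turns back. Accordingly, for $z>0$ let $e'$ be the arc that ends where $e$ starts and has the same sign of $y$. For $z<0$ let $e'$ be the mirror image $\bar e$ of $e$ under $y\mapsto-y$. In both cases $e\mapsto e'$ is a permutation of the arcs. For $\psi(z)$ smooth and compactly supported in one of the two open half-lines, and a small fixed $s_0$, take
\[
\Psi=\psi(z)\Big(1_{U_e}\,\chi\big(s_e/s_0\big)+1_{U_{e'}}\,\chi\big((\ell_{e'}-s_{e'})/s_0\big)\Big),
\]
extended by continuity across the common boundary of the two pieces. This function has only a jump permitted in Lemma~\ref{identities}(b), and $X\Psi=0$ near the saddle. By Lemma~\ref{saddles}(i) and (ii), we have $\nu_\eps(N)\to0$, and $B_\delta$ contributes only $O(\delta)+o(1)$ to the left side of \eqref{layer2}. So we may pass to the limit. Integrating the heat equation on $e$ and $e'$ gives $\rho_e(\psi)=\int\gamma_{e'}\psi\,dz$.

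Thus, off $z=0$, the measure $\rho_e$ has a bounded density $\alpha_e$. For each $z\ne0$, the numbers $\alpha_e(z)$ are a permutation of the numbers $\gamma_e(z)$.

\emph{The Liouville property.} Since $\rho_e\ge\alpha_e\,dz$, Jensen's inequality gives
\begin{equation}\label{jensen}
\sqrt{\gamma_e}\ \ge\ \sqrt{K_{\ell_e}\alpha_e}\ \ge\ K_{\ell_e}\sqrt{\alpha_e}.
\end{equation}
On the other hand, $\sum_e\sqrt{\gamma_e}=\sum_e\sqrt{\alpha_e}$. With $\chi_L=\chi(\cdot/L)$ we get
\[
\sum_e\int\big(\sqrt{\gamma_e}-K_{\ell_e}\sqrt{\alpha_e}\big)\chi_L\,dz
=\sum_e\int\sqrt{\alpha_e}\,\big(\chi_L-K_{\ell_e}\chi_L\big)\,dz=O\big(\|\chi_L''\|_{L^1}\big)=O(1/L).
\]
Letting $L\to\infty$ shows that both inequalities in \eqref{jensen} are equalities. So $\rho_e$ has no atom at $0$, and $\alpha_e$ is a constant $c_e$. Then $m_e=c_e\,ds\,dz$ and $\gamma_e=c_e$, and the junction condition for $z<0$ gives $c_e=c_{\bar e}$. Since also $\ell_e=\ell_{\bar e}$, the contributions of $e$ and $\bar e$ to the limit in the lemma cancel. The saddles contribute nothing, by Lemma~\ref{saddles}(ii).
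\end{proof}

\subsection{Symmetry of the two sides}

\begin{lem}\label{symmetry}
The restriction of $\nu$ to $\{H_0>0\}$ is symmetric under $y\mapsto-y$.
\end{lem}

\begin{proof}
Let $\Theta=(1-\chi)1_{(0,\infty)}$ and $\varphi\in C_c^\infty(\R)$. Apply \eqref{energy} to $\phi_\pm(E)=\pm\varphi(E)\Theta(E/\eta)$. The right side is $O(\eta+\nu_\eps(\eta/2\le H\le3\eta))$, which tends to $0$ by Lemma~\ref{saddles}(iii). On the left, the term containing $\Theta'$ tends to $0$ by Lemmas~\ref{balance} and~\ref{saddles}(i), since $\varphi(H)=\varphi(0)+O(\eta)$ on its support. Lemma~\ref{saddles}(iii) lets us pass to the limit in the other terms, and we get
\[
\nu\Big(\sgn(y)\big(\beta\,\varphi(H_0)+\tfrac12y^2D\,\varphi'(H_0)\big);\ H_0>0\Big)=0 .
\]
Let $\zeta$ be the image under $H_0$ of the signed measure $\frac12\sgn(y)\,y^2D\,1_{\{H_0>0\}}\nu$. By invariance and (P1), the last identity says that
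\[
\int_{(0,\infty)}(\varphi'+c\,\varphi)\,d\zeta=0,\qquad\text{where}\quad c(E)=\frac{2\int_0^1\beta\,Y^{-1}d\theta}{\int_0^1D\,Y\,d\theta}.
\]
The function $c$ is smooth on $(0,\infty)$ and is $O(E^{-1/2})$ near $0$. Test functions supported in $(0,\infty)$ show that $\zeta=\zeta_0\exp(\int_0^Ec)\,dE$ for a constant $\zeta_0$. For general $\varphi$ the integral then equals $-\zeta_0\varphi(0)$, so $\zeta=0$. By (P1), $y^2D$ has the same positive time average on the two orbits of each energy. Hence $\nu$ gives them the same weight, and being invariant it is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{resonance}]
Lemma~\ref{nostick} gives $\mu_\eps(|x|\le\lb)\le C\lb$ for $\lb\ge\sqrt\eps$, which implies the first estimate. Lemma~\ref{outer} with $G=1-\chi$ now gives
\[
\frac1\lb\,\mu_\eps\big(\chi'(x/\lb)\big)=\frac1L\,\nu_\eps\big(\chi'(y/L)\big)+O(\lb+1/L).
\]
For large $L$, the function $\chi'(y/L)$ is odd and supported in $\{H_0>0\}$. By Lemma~\ref{symmetry}, the first term on the right tends to $0$ with $\eps$. Letting $L\to\infty$ afterwards gives the second estimate.
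\end{proof}

\section{From the resonant zones to the whole cylinder: proof of Theorem~\ref{main}}\label{sec:end}

By Proposition~\ref{resonance}, $\mu$ gives no mass to $\{r\in\cR\setminus\cP\}$. So Lemma~\ref{average} gives $\Lambda(f)=0$ for every admissible $f$ with $f'\in C_c^\infty(\R\setminus\cP)$.

For $r_*\in\cR\setminus\cP$ and small $\lb$, put $f_{r_*,\lb}(r)=\int_0^{x}\chi(t/\lb)\,dt$, where $x=r-r_*$. Then
\[
|f_{r_*,\lb}|\le2\lb,\qquad Af_{r_*,\lb}=\frac{\sigma^2(r_*)}{2\lb}\,\chi'(x/\lb)+O(1)\,1_{\{|x|\le2\lb\}} .
\]
Hence $\Lambda(f_{r_*,\lb})=O(\lb)$ by Proposition~\ref{resonance}.

Now let $f\in C_c^\infty(\R\setminus\cP)$. The function $f-\sum_{r_*\in\cR\setminus\cP}f'(r_*)f_{r_*,\lb}$, in which the sum is finite, is admissible. Therefore $\Lambda(f)=O(\lb)$ for all small $\lb$, that is, $\Lambda(f)=0$. As $t_1$, $t_2$ and $Z$ were arbitrary, $R$ solves the martingale problem on $\R\setminus\cP$. Together with Lemma~\ref{tight}, this proves part 2. If $b$ is Lipschitz, then $\cP=\emptyset$, and the uniqueness recalled in Section~\ref{sec:mp} gives part 1. \qed

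\appendix
\section{Remainders that depend on future symbols}\label{app}

Suppose that the remainders at time $k$ in \eqref{model} are functions of $(\theta_k,r_k)$ and of the whole sequence $\om$. Assume that, after division by $\eps^{1+a}$ and $\eps^{2+a}$ respectively, they are uniformly bounded in $C^1$. Assume also that they then change by $O(\kappa^{j})$, for some $\kappa<1$, when the symbols from time $k+j$ on are changed. We show that Theorem~\ref{main} still holds.

Fix $n$, and compare the true orbit with the orbit obtained by setting $\om_j=1$ for all $j\ge n$. Let $\delta\theta_k$ and $\delta r_k$ be the differences, and put $d_k=|\delta\theta_k|+c\,|\delta r_k|/\eps$ with a small constant $c$. For $k<n$,
\[
d_{k+1}\le(1+Cc+C\eps/c)\,d_k+C\eps^{1+a}\kappa^{n-k}.
\]
For small $c$ and $\eps$ the first factor is at most $\kappa^{-1/2}$. Since $d_0=0$, we get $d_n=O(\eps^{1+a})$ uniformly in $n$. The $n$-th point $(\hat\theta_n,\hat r_n)$ of the modified orbit is determined by the symbols before time $n$, and it differs from $(\theta_n,r_n)$ by $(O(\eps^{1+a}),O(\eps^{2+a}))$. So the sequence $(\hat\theta_n,\hat r_n)$ satisfies \eqref{model}, and Theorem~\ref{main} applies to it. The sequences $\hat r_n$ and $r_n$ have the same scaling limits.

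\end{document}
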